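\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{ex}{\medskip\refstepcounter{thm}\noindent{\bf Example \thethm\ }}{\medskip}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1}:\ }{\hfill$\square$\medskip}
\newenvironment{remark}[1][Remark]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\Sph{{\mathcal S}}
\def\U{{\mathcal U}}
\def\d{{\rm d}}
\DeclareMathOperator\im{im}
\DeclareMathOperator\rank{rank}

\begin{document}

\title{Ruled Submanifolds of Spheres\\ with Degenerate Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
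\maketitle

\begin{center}
{\large\bf Abstract}
\end{center}

\noindent A complete submanifold of a sphere with degenerate Gauss map is \emph{ruled} by great spheres, whose dimension was bounded by Ferus in 1970. We study whether this bound is sharp. For hypersurfaces we find exactly which ranks and ruling dimensions occur, and realise every case by an explicit compact cubic obtained from a \emph{tube}. The rulings can have any dimension, whereas in earlier examples they had dimension at most 8. In arbitrary codimension, we show that the Ferus bound is attained in all dimensions congruent to 0, 1, 2 or 4 modulo 8, and that it is not attained in infinitely many others.

\section{Introduction}\label{s1}

Let $M$ be a complete $n$-dimensional submanifold of the unit sphere $\Sph^N$. Its \emph{Gauss map} sends each point to the great $n$-sphere tangent to $M$ there. We write $r$ for the maximal rank of this map and say that $M$ has \emph{nullity} $\nu=n-r$ and \emph{type} $(r,\nu)$. The open set where the rank is $r$ is ruled by great $\nu$-spheres, along which the Gauss map is constant. The case $r=0$ is that of a totally geodesic submanifold. A hypersurface has $\nu>0$ precisely when its Gauss--Kronecker curvature vanishes identically.

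\subsection{Motivation}

Define powers of two $\delta(k)$, for $k\geq1$, by
\[
\delta(1),\ldots,\delta(8)=1,2,4,4,8,8,8,8\qquad\text{and}\qquad\delta(k+8)=16\,\delta(k).
\]
Using Adams' theorem on vector fields on spheres, Ferus \cite{Ferus} proved that $\delta(\nu+1)$ divides $r$. Unless $M$ is totally geodesic, it therefore obeys the \emph{Ferus bound}
\[
\nu\leq\nu_F(n)=\max\{k\,:\,0\leq k<n,\ \delta(k+1)\text{ divides }n-k\}.
\]
Ishikawa, Kimura and Miyaoka \cite{IKM} posed the problem of deciding whether this is best possible, that is, whether compact submanifolds attain it.

The evidence so far has come mainly from the division algebras. Cartan's minimal isoparametric hypersurfaces have types $(2,1)$, $(4,2)$, $(8,4)$ and $(16,8)$; they are studied as solutions of a Monge--Amp\`ere equation in \cite{Ishikawa,IM}. Further examples, many attaining the bound, appear in \cite{IKM} and among the orbits of isotropy representations classified in \cite{IST}. As far as we are aware, no complete example with $r>0$ and $\nu>8$ was known, and the possible types had not been determined even for hypersurfaces.

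Our approach resembles Lotay's description of ruled Lagrangians in the nearly K\"ahler 6-sphere \cite{Lotay}. There, a unit normal field which is constant along the rulings traces out a pseudoholomorphic curve, and the Lagrangian is rebuilt from holomorphic data as a tube of radius $\frac{\pi}{2}$ about that curve. The tubes in the second normal bundle, studied earlier in \cite{DV}, have type $(2,1)$. We use a similar passage between a ruled submanifold and the core of a tube in both directions, with a \emph{Clifford system} in the role of the complex structure. For hypersurfaces of constant rank, the local correspondence is the Gauss parametrisation of Dajczer and Gromoll \cite{DG}.

\subsection{Summary}

Our results are collected in Theorems \ref{thm1} and \ref{thm2}. Submanifolds are smooth, connected and immersed unless we say otherwise. The first theorem solves the problem for hypersurfaces.

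\begin{thm}\label{thm1}
Let $r,\nu\geq1$ and $n=r+\nu$. The following are equivalent.
\begin{itemize}
\item[\emph{(a)}] There is a complete hypersurface of type $(r,\nu)$ in $\Sph^{n+1}$.
\item[\emph{(b)}] There is a compact embedded hypersurface of type $(r,\nu)$ in $\Sph^{n+1}$ which is the zero set of a cubic form.
\item[\emph{(c)}] $2\delta(\nu)$ divides $r$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Consider complete submanifolds of spheres, of any codimension, which are not totally geodesic.
\begin{itemize}
\item[\emph{(a)}] If the type is $(r,\nu)$ with $\nu\geq1$, then $r\geq2\delta(\nu)$, and $r\neq3\delta(\nu)$ unless $\nu=3$. The least dimension in which nullity $\nu$ occurs is exactly $\nu+2\delta(\nu)$.
\item[\emph{(b)}] If $n\equiv0,1,2$ or $4\pmod 8$, a compact hypersurface attains the Ferus bound.
\item[\emph{(c)}] There are infinitely many $n$ for which the Ferus bound is not attained. Those with $n\leq44$ are $7$, $13$, $14$, $15$, $29$, $30$ and $31$.
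\end{itemize}
\end{thm}

We also list, in Corollary \ref{dims}, all dimensions in which positive nullity is possible. The list is the same for compact hypersurfaces as for complete submanifolds of any codimension.

\begin{remark}[Note]
One family of types is not decided here, and only in codimension at least two. It consists of the pairs $(j\delta(\nu),\nu)$ with $j\geq5$ odd, $\nu\geq5$ and $\nu\equiv3,5,6,7\pmod8$. The first of these is $(40,5)$.
\end{remark}

In \S\ref{s2} we fix notation and define tubes, and in \S\ref{s3} we gather the facts we need about spaces of matrices. The examples, which are the main contribution, are constructed in \S\ref{s4}. In \S\ref{s5} we reverse the construction and show that completeness constrains the second fundamental form of the core of a tube. We combine these results in \S\ref{s6} to prove Theorems \ref{thm1} and \ref{thm2}.

\section{The Gauss map and tubes}\label{s2}

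Let $f:M^n\rightarrow\Sph^N$ be an immersion. We regard the tangent space $T_pM$ and the normal space $N_pM$ in $\Sph^N$ as subspaces of $\R^{N+1}$, and write $A_\xi$ for the shape operator of $\xi\in N_pM$.

\begin{dfn}\label{type}
The \emph{Gauss map} of $M$ sends $p$ to the $(n+1)$-plane $\R f(p)\oplus T_pM$. The kernel of its derivative at $p$ is the \emph{relative nullity space}
\[
\Delta_p=\bigcap_{\xi\in N_pM}\ker A_\xi.
\]
Thus $M$ has type $(r,\nu)$ if $\nu=\min_p\dim\Delta_p$ and $r=n-\nu$.
\end{dfn}

For a hypersurface, the rank of the Gauss map is that of a local unit normal, viewed as a map into the sphere.

\begin{dfn}\label{tube}
Let $Y$ be a submanifold of $\Sph^N$. Its unit normal bundle $\U(Y)$ has dimension $N-1$, and we immerse it in $\Sph^N\times\Sph^N$ as the set of pairs $(y,x)$ with $x$ a unit normal at $y$. The \emph{tube} (of radius $\frac{\pi}{2}$) about $Y$ is the map $\U(Y)\rightarrow\Sph^N$ given by $(y,x)\mapsto x$.
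\end{dfn}

If $B$ denotes the shape operator of $Y$, the Weingarten formula gives
\begin{equation}\label{tangent}
T_{(y,x)}\U(Y)=\big\{(\eta,-B_x\eta+\lambda)\,:\,\eta\in T_yY,\ \lambda\in N_yY\cap x^\perp\big\}.
\end{equation}
This turns the smoothness of a tube into a pointwise algebraic condition.

\begin{lemma}\label{tubelemma}
The tube about $Y$ is an immersion if and only if $B_x$ is invertible for every non-zero normal vector $x$. It is then a hypersurface whose Gauss map has rank $\dim Y$ everywhere.
\end{lemma}

\begin{proof}
Since $B_x\eta$ and $\lambda$ are orthogonal, the first claim follows from \eqref{tangent}. The same formula shows that $y$ is a unit normal to the tube at $(y,x)$, which gives the second.
\end{proof}

\section{Linear systems of matrices}\label{s3}

Lemma \ref{tubelemma} leads us to real vector spaces of matrices in which every non-zero element is invertible. We call such spaces \emph{nonsingular}. The following statements are contained in the theorem of Adams, Lax and Phillips \cite{ALP}.

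\begin{thm}\label{alp}
Let $k,m\geq1$.
\begin{itemize}
\item[\emph{(i)}] A $k$-dimensional nonsingular space of real $m\times m$ matrices exists if and only if $\delta(k)$ divides $m$.
\item[\emph{(ii)}] A $(k+1)$-dimensional nonsingular space of real symmetric $m\times m$ matrices exists if and only if $2\delta(k)$ divides $m$.
\item[\emph{(iii)}] A nonsingular space of quaternionic $2\times2$ matrices has real dimension at most $5$.
\end{itemize}
\end{thm}

To compare (i) with (ii), notice that $\delta(k)\geq k$ and
\begin{equation}\label{delta}
\delta(k+1)=\begin{cases}2\delta(k)&\text{if }k\equiv0,1,2,4\pmod8,\\ \delta(k)&\text{if }k\equiv3,5,6,7\pmod8.\end{cases}
\end{equation}
The spaces in (ii) can be chosen to have a special form.

\begin{dfn}\label{clifford}
A \emph{Clifford system} is a linear map $P$ from $\R^{\nu+1}$ to the symmetric endomorphisms of $\R^r$ such that $P(w)^2=|w|^2$ for all $w$. Here and below, scalars are identified with multiples of the identity. The associated quadratic map $Q:\R^r\rightarrow\R^{\nu+1}$ is defined by
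\[
\langle w,Q(u)\rangle=\langle P(w)u,u\rangle.
\]
\end{dfn}

For $\nu\geq1$, a Clifford system exists whenever $2\delta(\nu)$ divides $r$; see \cite[\S3]{FKM}. If $w\neq0$, the eigenvalues of $P(w)$ are $\pm|w|$. Both have multiplicity $\frac r2$, because $P(w')$ anticommutes with $P(w)$ when $w'\perp w$.

In higher codimension we shall meet matrices which have constant rank but are not invertible. We need to know that their kernels must move.

\begin{lemma}\label{sw}
Let $a$ be a power of two and let $L$ be a real vector space with $\dim L\geq a+2$. Let $y\mapsto B_y$ be a linear map from $L$ to the symmetric endomorphisms of a Euclidean space, with $\rank B_y=2a$ for all $y\neq0$. If $K_0=\bigcap_y\ker B_y$, then
\[
\dim\ker B_y-\dim K_0\geq a\qquad\text{for all }y\neq0.
\]
\end{lemma}

\begin{proof}
The signature of $B_y$ is constant on a unit sphere in $L$ and $B_{-y}=-B_y$, so the signature is $(a,a)$. The sums of the positive eigenspaces therefore form a bundle of rank $a$ over this sphere. A great $a$-sphere $S$ in it bounds a hemisphere, so the bundle has a frame $e_1,\ldots,e_a$ over $S$.

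The vectors $e_i(y)\pm e_i(-y)$ form a basis of $\im B_y$. Half of them are even in $y$ and half are odd. Hence, over $S/\{\pm1\}=\R\PP^a$, the trivial bundle with fibre $K_0^\perp$ splits as
\[
\mathcal K\oplus\R^a\oplus\zeta^{\oplus a},
\]
where $\mathcal K$ has fibres $\ker B_y\cap K_0^\perp$ and $\zeta$ is the tautological line bundle. Let $\alpha=w_1(\zeta)$. As $a$ is a power of two and $\alpha^{a+1}=0$, the total Stiefel--Whitney class of $\mathcal K$ is $(1+\alpha)^{-a}=1+\alpha^a$. Thus $\mathcal K$ has rank at least $a$.
\end{proof}

\section{The cubic family}\label{s4}

By Lemma \ref{tubelemma}, any small submanifold whose shape operators are close to a Clifford system has a smooth tube with degenerate Gauss map. The difficulty is to make the tube compact. For the Cartan hypersurfaces the core is a projective plane over a division algebra, and there are only four of these. We use a \emph{non-compact} core instead, chosen so that the closure of its tube is still smooth.

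Throughout this section $\nu\geq1$, $P$ is a Clifford system as in Definition \ref{clifford} and $n=r+\nu$. We use coordinates $(t,w,z)$ on $\R\oplus\R^{\nu+1}\oplus\R^r=\R^{n+2}$.

\begin{ex}\textbf{(Clifford tubes)}\label{main}
Define $y:\R^r\rightarrow\R^{n+2}$ by
\begin{equation}\label{core}
y(u)=\big(1-|u|^2,\,-Q(u),\,2u\big).
\end{equation}
If we discard the middle component and normalise, we obtain inverse stereographic projection. Therefore $y/|y|$ is an injective immersion of $\R^r$ in $\Sph^{n+1}$, whose image we call $Y_P$. Since
\[
\big\langle\d y_u(v),(t,w,z)\big\rangle=2\big\langle z-(P(w)+t)u,v\big\rangle,
\]
the normal space of $Y_P$ at $u$ is given by
\begin{equation}\label{param}
z=(P(w)+t)u,\qquad t=-\frac{\langle w,Q(u)\rangle}{1+|u|^2},\qquad w\in\R^{\nu+1}.
\end{equation}
These formulae parametrise the cone on the tube about $Y_P$. Eliminating $u$ from them leads to the cubic form
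\begin{equation}\label{cubic}
F(t,w,z)=t\big(|w|^2-t^2\big)+\big\langle(P(w)-t)z,z\big\rangle.
\end{equation}
We let $M_P=F^{-1}(0)\cap\Sph^{n+1}$.
\end{ex}

The next observation is what makes the construction work.

\begin{lemma}\label{smooth}
The origin is the only critical point of $F$.
\end{lemma}

\begin{proof}
The derivatives of $F$ in $z$, $w$ and $t$ vanish when
\[
P(w)z=tz,\qquad 2tw+Q(z)=0,\qquad |w|^2=3t^2+|z|^2.
\]
If $z\neq0$, the first equation gives $|w|^2=t^2$, which contradicts the third. So $z=0$. Then $tw=0$ and $|w|^2=3t^2$, which force $t=0$ and $w=0$.
\end{proof}

\begin{thm}\label{exist}
The set $M_P$ is a compact, connected, embedded hypersurface of type $(r,\nu)$ in $\Sph^{n+1}$. The tube about $Y_P$ is a diffeomorphism onto a dense open subset of $M_P$.
\end{thm}

\begin{proof}
By Lemma \ref{smooth} the cone $F^{-1}(0)$ is a smooth hypersurface away from the origin, so $M_P$ is a compact embedded hypersurface. Let $q=|w|^2-t^2$ and let $M^*$ be the subset of $M_P$ where $q\neq0$. We have
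\[
(P(w)-t)(P(w)+t)=q.
\]
Where $q\neq0$ we may thus replace the coordinate $z$ by $u=(P(w)+t)^{-1}z$. Then $F=qG$, where
\[
G=t+\big\langle(P(w)+t)^{-1}z,z\big\rangle=t\big(1+|u|^2\big)+\langle w,Q(u)\rangle.
\]
Hence every point of $M^*$ satisfies \eqref{param} for a unique $u$, which depends smoothly on the point. Conversely, a non-zero solution of \eqref{param} has $w\neq0$. It also has $|t|<|w|$, since $|\langle w,Q(u)\rangle|\leq|w||u|^2$, and so $q>0$ and $G=0$. This shows that the tube about $Y_P$ is a diffeomorphism from $\U(Y_P)\cong\R^r\times\Sph^\nu$ onto $M^*$. In particular $M^*$ is connected and, by Lemma \ref{tubelemma}, its Gauss map has rank $r$.

Now consider a point of $M_P$ with $q=0$. The eigenvalues of $P(w)-t$ are then $0$ and $-2t$, so this operator is semidefinite and the equation $F=0$ gives $P(w)z=tz$. Either $t=0$ and $w=0$, or else $t=\pm|w|\neq0$ and $z$ lies in an eigenspace of dimension $\frac r2$. The corresponding subsets of $\Sph^{n+1}$ are manifolds of dimensions $r-1$ and $\nu+\frac r2$. Both numbers are less than $n$, so $M^*$ is dense in $M_P$. Therefore $M_P$ is connected, and its Gauss map has rank at most $r$ everywhere by continuity.
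\end{proof}

Since $F$ is odd, $M_P$ descends to a compact embedded hypersurface of $\R\PP^{n+1}$. We record three special cases.

\begin{ex}\textbf{(Rulings by circles)}
Take $\nu=1$ and $r=2m$, and let $w\in\C$ act on $\C^m$ by $P(w)z=w\bar z$. Then $Q(u)=u_1^2+\cdots+u_m^2$ is holomorphic, and
\[
t\big(|w|^2-t^2-|z|^2\big)+\mathop{\rm Re}\big(\bar w\,(z_1^2+\cdots+z_m^2)\big)=0
\]
defines a compact hypersurface with zero Gauss--Kronecker curvature in each sphere $\Sph^{2m+2}$, $m\geq1$.
\end{ex}

\begin{ex}\textbf{(Cartan hypersurfaces)}
If $\nu\in\{1,2,4,8\}$ and $r=2\nu$, then $F$ is the restriction to a hyperplane of the determinant of a Hermitian $3\times3$ matrix over a division algebra. In this way we recover the Cartan hypersurfaces, up to projective transformation.
\end{ex}

\begin{ex}\textbf{(Nullity nine)}
Since $2\delta(9)=32$, there is a compact hypersurface of type $(32,9)$ in $\Sph^{42}$. It attains the Ferus bound $\nu_F(41)=9$.
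\end{ex}

\begin{remark}[Remarks]
The cubic \eqref{cubic} is, up to normalisation, a hyperplane section of one of the cubics attached to Clifford modules in homogeneous special geometry \cite{dWVP}. The idea of replacing division algebras by Clifford systems is familiar from the isoparametric hypersurfaces of \cite{FKM}.

The rank of the Gauss map can drop on $M_P\setminus M^*$, as the setting of the Ferus bound allows. Indeed, $M_P$ contains the great $(r-1)$-sphere $t=0$, $w=0$, along which the rank is at most $2(\nu+1)$.

Finally, the examples are flexible, as was observed for the Cartan hypersurfaces in \cite{Ishikawa}. A compactly supported, $C^2$-small change of $Y_P$ produces a $C^1$-small change of its tube on a compact subset of $M^*$. By Lemma \ref{tubelemma}, the result is again a compact embedded hypersurface of type $(r,\nu)$.
\end{remark}

\section{Complete submanifolds as tubes}\label{s5}

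We now start from a complete immersion $f:M^n\rightarrow\Sph^N$ which is not totally geodesic, and let $s\geq1$ be the largest rank of any of its shape operators. The unit normals of rank $s$ locally sweep out a submanifold $Y$, and $M$ can be recovered from the tube about $Y$. We show that the shape operators of $Y$ have constant rank.

This is a real counterpart of a property of duals of smooth complex varieties \cite{IL}. The completeness of the rulings used in the proof is known from Borisenko's work on parabolic submanifolds \cite{Borisenko}, but we give a direct argument.

\begin{prop}\label{dual}
Let $\xi\in N_pM$ be a unit vector with $\rank A_\xi=s$. Set
\[
x=f(p),\quad K=N_pM\cap\xi^\perp,\quad L=\R x\oplus\ker A_\xi,\quad T=\im A_\xi\oplus K.
\]
There is a linear map $y\mapsto B_y$ from $L$ to the symmetric endomorphisms of $T$ such that:
\begin{itemize}
\item[\emph{(i)}] $\ker B_x=K$, and $\rank B_y=s$ for all $y\neq0$;
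\item[\emph{(ii)}] if $v\in\ker A_\xi$ and $\kappa\in K$, then $A_\kappa v\in\im A_\xi$ and $B_v\kappa=B_xA_\kappa v$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\psi:\U(M)\rightarrow\Sph^N$ be the tube about $M$, and let $\iota=(\psi,f)$ be the resulting immersion of $\U(M)$ in $\Sph^N\times\Sph^N$. By \eqref{tangent},
\begin{equation}\label{diota}
\im\d\iota_{(p',\xi')}=\big\{(-A_{\xi'}X+\kappa,X)\,:\,X\in T_{p'}M,\ \kappa\in N_{p'}M\cap(\xi')^\perp\big\}.
\end{equation}
So $\psi$ has rank at most $m=s+N-n-1$, with equality on an open set $\Omega$ containing $(p,\xi)$.

Near any $\omega\in\Omega$, the constant rank theorem shows that $\psi$ is a submersion onto an embedded $m$-dimensional submanifold $Y_\omega$. As $\langle f,\psi\rangle=0$ and $\langle f,\d\psi\rangle=0$, the immersion $\iota$ maps a neighbourhood of $\omega$ into $\U(Y_\omega)$. Both manifolds have dimension $N-1$, so this map is a local diffeomorphism.

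Let $Y=Y_{(p,\xi)}$. Then $T_\xi Y=T$ and $N_\xi Y=L$, and we take $B$ to be the shape operator of $Y$ at $\xi$. For a unit vector $y\in L$ let $\Pi_y=T_{(\xi,y)}\U(Y)$. Say that $\omega\in\U(M)$ \emph{lies over} $y$ if
\[
\iota(\omega)=(\xi,y)\qquad\text{and}\qquad\im\d\iota_\omega=\Pi_y.
\]
For instance, $(p,\xi)$ lies over $x$. If $\omega=(p',\xi)$ lies over $y$, then $\im\d\psi_\omega=T$ and so $\omega\in\Omega$. Moreover, comparing the vectors of the form $(\eta,0)$ in \eqref{tangent} and \eqref{diota} gives
\begin{equation}\label{kernel}
\ker B_y=N_{p'}M\cap\xi^\perp.
\end{equation}
Thus $B_y$ has rank $m-(N-n-1)=s$. To prove (i), it remains to find a point lying over each unit vector of $L$. Since $B_{-x}=-B_x$, we may assume that $\ker A_\xi\neq0$.

Let $v\in\ker A_\xi$ be a unit vector and let $y(\theta)=x\cos\theta+v\sin\theta$. For small $|\theta|$, the local inverse of $\iota$ provides a curve $c(\theta)$ through $(p,\xi)$ lying over $y(\theta)$. Lifts of a curve through an immersion are determined by their initial point, so $c$ extends to a maximal interval $[0,\tau)$.

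Suppose that $\tau<\infty$. The projection of $c$ to $M$ has unit speed, so it converges as $\theta\rightarrow\tau$ by completeness. Hence $c$ converges to some $\omega\in\U(M)$, which lies over $y(\tau)$ by continuity. Then $\omega\in\Omega$, and $Y_\omega$ has tangent space $T$ and normal space $L$ at $\xi$. Let $B'$ be its shape operator there. For $\theta$ slightly less than $\tau$,
\[
T_{(\xi,y(\theta))}\U(Y_\omega)=\im\d\iota_{c(\theta)}=\Pi_{y(\theta)}.
\]
By \eqref{tangent}, $B'_{y(\theta)}=B_{y(\theta)}$ for these $\theta$, and therefore for all $\theta$ by linearity. The local inverse of $\iota$ near $\omega$ now continues $c$ past $\tau$ as a curve lying over $y(\theta)$. This contradiction proves (i).

For (ii), we may take $v$ to be a unit vector. Extend $\kappa$ to a smooth normal field $\kappa(\theta)$, orthogonal to $\xi$, along the projection of $c$. By \eqref{kernel}, $\kappa(\theta)\in T$ and $B_{y(\theta)}\kappa(\theta)=0$. The Weingarten formula gives $\kappa'(0)=-A_\kappa v+\kappa_1$ with $\kappa_1\in K$. Since $\kappa'(0)\in T$, we have $A_\kappa v\in T\cap T_pM=\im A_\xi$. Differentiating $B_{y(\theta)}\kappa(\theta)=0$ at $\theta=0$ gives $B_v\kappa=B_xA_\kappa v$.
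\end{proof}

\begin{cor}\label{divide}
If $M$ is complete and of type $(r,\nu)$ with $r,\nu\geq1$, then $s$ is a positive multiple of $2\delta(\nu)$ and $s\leq r$.
\end{cor}

\begin{proof}
In the notation of Proposition \ref{dual}, $\Delta_p\subseteq\ker A_\xi$ and $\dim\Delta_p\geq\nu$, so $s\leq r$. By (i) and (ii), $B_y$ vanishes on $K$ for all $y\in\R x\oplus\Delta_p$. For $y\neq0$ it has rank $s$, so it restricts to an invertible symmetric endomorphism of the $s$-dimensional space $\im A_\xi$. We obtain a nonsingular space of dimension at least $\nu+1$, and Theorem \ref{alp}(ii) applies.
\end{proof}

\section{The Ferus bound}\label{s6}

\subsection{Hypersurfaces}

The two halves of the argument now meet exactly.

\begin{proof}[Proof of Theorem \ref{thm1}]
Theorem \ref{exist} shows that (c) implies (b), and (b) clearly implies (a). For a hypersurface $s=r$, so (a) implies (c) by Corollary \ref{divide}.
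\end{proof}

\begin{cor}\label{dims}
For $n\geq1$ the following are equivalent.
\begin{itemize}
\item[\emph{(i)}] Some sphere contains a complete $n$-dimensional submanifold of positive nullity which is not totally geodesic.
\item[\emph{(ii)}] $\Sph^{n+1}$ contains a compact embedded hypersurface with zero Gauss--Kronecker curvature which is not totally geodesic.
\item[\emph{(iii)}] Either $16\nmid n$ and $n\notin\{1,2,4,8\}$, or $n=16j+256^jk$ for some integers $j,k\geq1$.
\end{itemize}
\end{cor}

\begin{proof}
Assume (i), with type $(r,\nu)$. By Ferus' theorem the power of two $\delta(\nu+1)$ divides $r$. It exceeds $\nu$, so it does not divide $n$. Since $\delta(\nu+1)\leq r<n$, it follows that $n$ is not a power of two. If $16$ divides $n$ then $\delta(\nu+1)\geq32$, so $\nu=16j$ for some $j\geq1$, and $\delta(\nu+1)=256^j$ divides $n-16j$. This gives (iii).

Assume (iii). In the first case, let $\nu$ be the largest power of two dividing $n$. Then $\nu\leq8$, and $2\delta(\nu)=2\nu$ divides $n-\nu>0$. In the second case, let $\nu=16j$, so that $2\delta(\nu)=256^j$. Either way Theorem \ref{thm1} gives (ii), which trivially implies (i).
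\end{proof}

\subsection{Higher codimension}

By \eqref{delta}, the condition in Theorem \ref{thm1}(c) differs from that of Ferus only when $\nu\equiv3,5,6,7\pmod8$ and $r$ is an odd multiple of $\delta(\nu)$. For $\nu=3$, all but one of these types are realised by known homogeneous examples \cite{IKM,IST}.

\begin{ex}\textbf{(Quaternionic matrices of rank one)}\label{quat}
For $j\geq2$, consider the $2\times j$ quaternionic matrices $bc^*$, where $b\in\HH^2$ and $c\in\HH^j$ are unit vectors. They form a compact submanifold of a sphere, of dimension $4j+3$. The normal space at $bc^*$ is $\{Z:b^*Z=0,\ Zc=0\}$. This depends only on the lines $b\HH$ and $c\HH$, and it determines them. So the Gauss map factors through an equivariant embedding of $\HH\PP^1\times\HH\PP^{j-1}$, and the type is $(4j,3)$.
\end{ex}

We show that the case $j=3$ has no analogue for larger $\nu$. We need the standard properties of the \emph{splitting tensor} on which Ferus' theorem rests; see \cite{Ferus} and \cite[Chapter 7]{DT}.

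\begin{prop}\label{split}
Let $M$ be a complete submanifold of a sphere, of type $(r,\nu)$ with $r,\nu\geq1$. Suppose that $\dim\Delta_p=\nu$ and let $V$ be the orthogonal complement of $\Delta_p$ in $T_pM$. There is a linear map $v\mapsto C_v$ from $\Delta_p$ to the endomorphisms of $V$ such that:
\begin{itemize}
\item[\emph{(i)}] $C_v$ has no real eigenvalue if $v\neq0$;
\item[\emph{(ii)}] $A_\xi C_v=C_v^{\rm T}A_\xi$ on $V$ for all $\xi\in N_pM$.
\end{itemize}
\end{prop}

\begin{prop}\label{three}
If $\nu\geq1$ and $\nu\neq3$, no complete submanifold of a sphere has type $(3\delta(\nu),\nu)$.
\end{prop}

\begin{proof}
Suppose that $M$ has this type and let $a=\delta(\nu)$. By Ferus' theorem and \eqref{delta}, we must have $\nu\equiv3,5,6,7\pmod8$. Hence $\nu\geq5$ and $\delta(\nu+1)=a\geq8$. Corollary \ref{divide} gives $s=2a$.

Choose $p$ as in Proposition \ref{split}. The maps $\lambda+C_v$, for $\lambda\in\R$ and $v\in\Delta_p$, form a nonsingular space of dimension $\nu+1$. By Theorem \ref{alp}(i), any subspace of $V$ invariant under all the $C_v$ has dimension divisible by $a$.

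Choose a unit normal $\xi$ at $p$ with $A_\xi\neq0$ and let $W=V\cap\ker A_\xi$. By Proposition \ref{split}(ii), $W$ is invariant and the maps $A_\xi(\lambda+C_v)$ are symmetric. For $(\lambda,v)\neq0$ they all have kernel $W$. Theorem \ref{alp}(ii) then shows that $2a$ divides $\rank A_\xi$. Therefore $\rank A_\xi=2a=s$ and $\dim W=a$. In particular, $W$ is irreducible under the $C_v$.

We may now apply Proposition \ref{dual} to $\xi$. Here $\ker A_\xi=\Delta_p\oplus W$, so $\dim L=\nu+a+1$. With $K_0=\bigcap_y\ker B_y$, Lemma \ref{sw} gives $\dim K-\dim K_0\geq a$.

Let $\mathcal H$ be the space of linear maps $W\rightarrow\im A_\xi$ which intertwine each $C_v$ with $C_v^{\rm T}$. The target is invariant under the $C_v^{\rm T}$ by Proposition \ref{split}(ii). By Propositions \ref{dual}(ii) and \ref{split}(ii), there is a linear map
\[
K\longrightarrow\mathcal H,\qquad\kappa\longmapsto A_\kappa|_W.
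\]
If $\kappa$ is in its kernel, then $A_\kappa$ vanishes on $\ker A_\xi$, and so $\kappa\in K_0$ by Proposition \ref{dual}. We conclude that $\dim\mathcal H\geq a$.

On the other hand, let $D$ be the algebra of endomorphisms of $W$ commuting with the $C_v$. By Schur's lemma it is $\R$, $\C$ or $\HH$. The sum of the images of the elements of $\mathcal H$ is a direct sum of copies of $W$, and there are at most two copies since $\dim\im A_\xi=2a$. Thus
\[
8\leq a\leq\dim\mathcal H\leq2\dim D\leq8.
\]
So $a=8$, $D=\HH$ and $W\cong\HH^2$. The maps $(\lambda+C_v)|_W$ then form a nonsingular space of quaternionic $2\times2$ matrices of dimension $\nu+1\geq6$. This contradicts Theorem \ref{alp}(iii).
\end{proof}

\subsection{Summary}

Ferus' theorem allows us to write $r=j\delta(\nu)$ for an integer $j$. Table \ref{types} shows what we know about each such type.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
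\hline
$j$ & $\nu\geq1$ & Occurs & Reason\\
\hline
even & any & yes & Theorem \ref{exist}\\
odd & $\equiv0,1,2,4\pmod 8$ & no & \cite{Ferus}\\
$1$ & any & no & Corollary \ref{divide}\\
odd, $\geq3$ & $3$ & yes & Example \ref{quat}\\
$3$ & $\neq3$ & no & Proposition \ref{three}\\
odd, $\geq5$ & $\geq5$ and $\equiv3,5,6,7\pmod 8$ & open & \\
\hline
\end{tabular}
\caption{Complete submanifolds of type $(j\delta(\nu),\nu)$ in any codimension}\label{types}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (a) follows from Corollary \ref{divide}, Proposition \ref{three} and Theorem \ref{thm1}.

For (b), let $\nu=\nu_F(n)$. If $\nu=0$, a small hypersphere attains the bound. We cannot have $\nu=3$, as this forces $n\equiv3\pmod4$. If $\nu\geq4$, then $8$ divides $\delta(\nu+1)$ and so $\nu\equiv n\pmod8$. Thus $\nu\equiv0,1,2$ or $4\pmod8$ in every case. For $\nu\geq1$ it follows from \eqref{delta} that $2\delta(\nu)$ divides $n-\nu$, and Theorem \ref{thm1} applies.

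For (c), let $k\equiv3,5,6,7\pmod8$ and $n=k+\delta(k)$. Then $\nu_F(n)\geq k$ by \eqref{delta}. However, by (a), a nullity of at least $k$ requires a dimension of at least $k+2\delta(k)>n$. This gives infinitely many dimensions in which the bound is not attained.

Finally, the open line of Table \ref{types} begins at $n=45$. For $n\leq44$, every type permitted by Ferus' theorem is therefore realised by a compact submanifold, except for $(4,3)$ and the types $(8,\nu)$ and $(24,\nu)$ with $\nu\in\{5,6,7\}$, which do not occur. These are the types with $\nu=\nu_F(n)$ in the seven dimensions listed.
\end{proof}

In those seven dimensions, the next largest nullity permitted by Ferus' theorem does occur. The resulting sharp bounds are given in Table \ref{sharp}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Dimension $n$ & 7 & 13 & 14 & 15 & 29 & 30 & 31\\
\hline
Ferus bound $\nu_F(n)$ & 3 & 5 & 6 & 7 & 5 & 6 & 7\\
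Sharp bound in any codimension & 1 & 1 & 2 & 3 & 1 & 2 & 3\\
Sharp bound for hypersurfaces & 1 & 1 & 2 & 1 & 1 & 2 & 1\\
\hline
\end{tabular}
\caption{The dimensions $n\leq44$ in which the Ferus bound is not sharp}\label{sharp}
\end{table}

\end{document}
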